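# The width bound for Lagrangian cobordisms, by sliding a point to infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sabloff and Traynor proved that the relative Gromov width of a fundamental Lagrangian cobordism is at most twice the fundamental capacity of its positive end. We give a short proof that uses only holomorphic discs with boundary on the cobordism itself. The ends of a one-dimensional moduli space show that the discs through a point represent the fundamental class. Stokes' theorem and Schwarz reflection then give the bound.

## 1. Introduction

Let $(P^{2n},\theta)$ be a Liouville manifold. Put $Y=P\times\mathbb R$ with contact form $\alpha=dz-\theta$, and put $X=\mathbb R\times Y$ with $\omega=d(e^s\alpha)$. Legendrians in $Y$ are closed and chord generic. The *height* of a Reeb chord $a$ is $h(a)=\int_a\alpha$. All counts are modulo 2.

A *cobordism* from $\Lambda_-$ to $\Lambda_+$ is a properly embedded Lagrangian $L\subset X$ with two properties:

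- It equals $\mathbb R\times\Lambda_-$ for $s\ll0$, equals $\mathbb R\times\Lambda_+$ for $s\ge0$, and is compact in between.
- We have $e^s\alpha|_L=df$, where $f$ is constant on each of the two ends.

Following [ST], call $L$ *fundamental* if it is orientable and Maslov zero, $\Lambda_\pm$ are horizontally displaceable, each component of $\Lambda_-$ has an augmentation, and $\Lambda_+$ is connected.

The *width* $w(L^0_{-\infty})$ is the supremum of $\pi r^2$ over symplectic embeddings of closed balls
$$\psi:B^{2n+2}(r)\to\{s<0\}\subset X,\qquad \psi^{-1}(L)=B^{2n+2}(r)\cap\mathbb R^{n+1}.\tag{1}$$

Each augmentation $\varepsilon$ of $\Lambda_+$ has a *fundamental capacity* $c(\Lambda_+,\varepsilon)$, introduced in [ST0] and recalled in §2. Let $\overline c(\Lambda_+)$ be its maximum over all augmentations. Let $\underline c_L(\Lambda_+)$ be its minimum over those induced by $L$ from augmentations of $\Lambda_-$.

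**Theorem 1** (Sabloff–Traynor [ST, Theorem 1.1]). *If $L$ is a fundamental cobordism, then*
$$w(L^0_{-\infty})\le 2\,\underline c_L(\Lambda_+)\le 2\,\overline c(\Lambda_+).$$

### Previous work

The bound is sharp [ST]. To my knowledge, the proof in [ST] is the only one in the literature. Following Gromov [G] and Barraud–Cornea [BC], it finds a holomorphic disc of controlled area through the centre of the ball.

That disc has boundary on $L$ and on a Hamiltonian push-off of $L$. Its existence comes from the Floer theory of pairs of cobordisms [CDGG], through the generalized duality sequence, a comparison with Morse homology, and the functoriality of the fundamental class. Bounding its area from above requires action estimates for the push-off. The disc has a corner at the centre of the ball. Bounding its area from below therefore requires a monotonicity theorem for minimal surfaces with boundary on two planes, together with the Robbin–Salamon asymptotics at the corner.

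### What is new

We prove Theorem 1 in full without a push-off and without any of the tools in the previous paragraph. The Floer theory is replaced by a single count of ends, Proposition 2. The resulting disc has no corner, so its area is bounded below by reflection. We also prove that the capacity of an induced augmentation is independent of the almost complex structure on the cobordism (Lemma 5), a point left implicit in [ST].

No result of [ST] is used. The inputs are the foundations and definitions of Legendrian contact homology, stated in §2, and Lelong's inequality. Theorems of Gromov and Dimitroglou Rizell are used only to check that a fundamental cobordism is connected.

The technique has precedents. Ekholm, Honda and Kálmán move a point constraint along a cobordism to compare the fundamental classes of knots in $\mathbb R^3$ [EHK, Theorem 7.7 in the arXiv version]. Dimitroglou Rizell studies differentials and cobordism maps with boundary constraints in higher dimensions [DR3]. The use of reflection to bound relative widths is standard; see [BC].

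## 2. Background

### Discs

Fix the cylindrical almost complex structure $J_{\rm cyl}$ used to define the Chekanov–Eliashberg algebras of $\Lambda_\pm$. It is the lift of a generic almost complex structure on $P$, as in [DR2]. Call $J$ *admissible* if it is $\omega$-compatible and equals $J_{\rm cyl}$ outside a compact set.

A *disc on $L$* is a $J$-holomorphic disc with boundary on $L$, taken up to reparametrization. It has exactly one positive boundary puncture, at a chord $a$ of $\Lambda_+$. Its negative boundary punctures spell a possibly empty word $\mathbf b$ in the chords of $\Lambda_-$.

A *cylindrical disc* is defined in the same way using $\mathbb R\times\Lambda_\pm$ and $J_{\rm cyl}$, and is also taken up to translation in $s$. By Stokes' theorem, a cylindrical disc other than a trivial strip $\mathbb R\times a$ satisfies
$$h(a)>\sum_i h(b_i).\tag{2}$$

A *marked* disc carries one additional boundary point. Evaluation at this point takes values in $L$, or in $\Lambda_\pm$ for cylindrical discs.

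We use the following standard facts; see [BEHWZ], [E, Appendix B], [EHK, §3] and [DR3].

**Transversality.** Every admissible $J$ is a $C^\infty$-limit of *regular* admissible structures that agree with it outside a fixed compact set. For regular $J$, the discs on $L$ of index $k$ form a manifold of dimension $k$. The nontrivial cylindrical discs of index $k$ form a manifold of dimension $k-1$. Marking adds one to the dimension.

**Compactness.** For a fixed positive chord, only finitely many words $\mathbf b$ occur. A sequence of discs on $L$ with this positive chord has a subsequence converging to a *building*. The same holds if $J$ varies in a convergent sequence as above.

A building is a tree of discs joined along chords. It has a possibly empty middle level of discs on $L$, with levels of cylindrical discs above and below. Indices add. Exactness and the absence of closed Reeb orbits exclude all other degenerations. A marked point converges to a boundary point of one of the discs. That disc is in an upper, middle or lower level according as the $s$-coordinate of the marked point tends to $+\infty$, stays bounded, or tends to $-\infty$.

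The building is *broken* if it contains a nontrivial cylindrical disc. Sequences of cylindrical discs have analogous limits, which are called broken if they contain at least two nontrivial discs.

**Gluing.** For regular $J$, the ends of a one-dimensional moduli space correspond bijectively to the broken buildings with the same asymptotics and total index. This also holds with the marked point constrained to a submanifold that is cylindrical at infinity and transverse to all evaluation maps. In that case one glues the unconstrained discs and then imposes the constraint by the implicit function theorem.

### Algebra

Let $\mathcal A_\pm$ be the free unital $\mathbb F_2$-algebra on the chords of $\Lambda_\pm$. To *count* a finite set of discs is to sum their words $\mathbf b$. Counting cylindrical discs of index 1 defines the differential $\partial_\pm$. For regular $J$, counting discs on $L$ of index 0 defines a map of differential algebras $\Phi_J:\mathcal A_+\to\mathcal A_-$.

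An *augmentation* is a unital algebra map $\varepsilon$ to $\mathbb F_2$ with $\varepsilon\partial=0$. An augmentation $\varepsilon_-$ of $\mathcal A_-$ *induces* the augmentation $\varepsilon_+=\varepsilon_-\Phi_J$ of $\mathcal A_+$.

Fix an augmentation $\varepsilon$ of $\mathcal A_+$. A *cochain* is an $\mathbb F_2$-valued function $y$ on the chords of $\Lambda_+$. Extend it linearly to $\mathcal A_+$ by the rule
$$y(\xi\eta)=y(\xi)\varepsilon(\eta)+\varepsilon(\xi)y(\eta).$$
The linearized codifferential is $dy=y\circ\partial_+$, and its cohomology is $LCH^*(\Lambda_+,\varepsilon)$.

### The fundamental class and its capacity

Assume from now on that $\Lambda_+$ is connected. Choose a generic point $q\in\Lambda_+$, in particular not an endpoint of a chord. Let $\mu(a)\in\mathcal A_+$ count the marked cylindrical discs of index $n$ with positive chord $a$ and marked point at $q$. The *fundamental class* is
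$$\lambda_\varepsilon=[\varepsilon\circ\mu]\in LCH^*(\Lambda_+,\varepsilon).$$

This is the class $\sigma_*[\mathrm{pt}]$ of [EES] used in [ST], written at chain level. Indeed, by [EES, Theorem 1.1], the value of $\sigma_*[\mathrm{pt}]$ on a linearized homology class $\xi$ is the coefficient of $[\Lambda_+]$ in $\rho_*\xi$. The map $\rho$ counts augmented discs together with a negative gradient line running from the boundary to a critical point of a Morse function [EES, §3]. Take a function whose only local maximum is $q$. A negative gradient line ending at $q$ is constant, so the coefficient of $q$ in $\rho(a)$ is $\varepsilon\mu(a)$. The discs of [EES] lie in $P$, and they correspond bijectively to cylindrical discs by [DR2, Theorem 2.1].

The *fundamental capacity* is
$$c(\Lambda_+,\varepsilon)=\sup\{\ell:\ \lambda_\varepsilon\text{ has a representative vanishing on all chords of height}<\ell\}.$$
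In the graded setting it makes no difference whether representatives are required to be homogeneous, so we ignore gradings. There are finitely many chords. Hence, if the capacity is finite,
$$\text{every representative of }\lambda_\varepsilon\text{ is nonzero on some chord }a\text{ with }h(a)\le c(\Lambda_+,\varepsilon).\tag{3}$$

## 3. Sliding a point to infinity

Let $J$ be regular, let $\varepsilon_-$ be an augmentation of $\mathcal A_-$, and let $\varepsilon_+=\varepsilon_-\Phi_J$. Give a disc or building with negative word $\mathbf b$ the *weight* $\varepsilon_-(\mathbf b)$.

**Proposition 2.** *Suppose $L$ is connected. For generic $p\in L$, let $x_p(a)$ be the total weight of the marked discs on $L$ of index $n$ with positive chord $a$ and marked point at $p$. Then the cochain $x_p$ represents $\lambda_{\varepsilon_+}$.*

*Proof.* Since $L$ is connected, there is a properly embedded ray $\Gamma\subset L$ that starts at $p$ and ends in a half-line $[T,\infty)\times\{q\}$. By Sard's theorem, for generic $p$ and $q$, both $p$ and this half-line are transverse to all evaluation maps. Perturb the rest of $\Gamma$ to make it transverse too.

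The ray has codimension $n$ in $L$. The spaces of discs of index $k$ therefore have the following dimensions.

| Type of disc | Dimension | Least possible index |
|---|---|---|
| on $L$, unmarked | $k$ | $0$ |
| cylindrical, nontrivial, unmarked | $k-1$ | $1$ |
| on $L$, marked on $\Gamma$ | $k-n+1$ | $n-1$ |
| on $L$, marked at $p$ | $k-n$ | $n$ |
| cylindrical, marked at $q$ | $k-n$ | $n$ |

Consider a broken limit of discs marked on $\Gamma$. The coordinate $s$ is bounded below on $\Gamma$. So the marked point lies either on $\Gamma$ in the middle level or at $q$ in an upper level. In the second case it is not on a trivial strip, because $q$ is not an endpoint of a chord.

By the table, such a building has index at least $n$, and at least $n+1$ if it is marked at $p$. Thus the discs counted by $x_p(a)$ cannot break, and they form a finite set. The same holds for the discs of index $n-1$ marked on $\Gamma$ with positive chord $a$. Let $\nu(a)\in\mathcal A_-$ be their count, and define a cochain by $y(a)=\varepsilon_-\nu(a)$.

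Now consider the discs of index $n$ marked on $\Gamma$ with positive chord $a$. They form a one-manifold. Its boundary consists of the discs marked at $p$ and has total weight $x_p(a)$. Its ends correspond to the broken buildings of index $n$. By the table, there are exactly three kinds, where we omit trivial strips.

1. *An upper disc of index $n$ marked at $q$, with a disc on $L$ of index $0$ attached at each negative puncture.* This includes an upper disc with no negative punctures. The discs that can be attached at a chord $b$ have total weight $\varepsilon_-\Phi_J(b)=\varepsilon_+(b)$. So these buildings contribute $\varepsilon_+\mu(a)$.

2. *An unmarked upper disc of index $1$, with a disc on $L$ attached at each negative puncture.* One attached disc is marked on $\Gamma$ and has index $n-1$, and the others have index $0$. An upper disc with word $b_1\cdots b_m$ contributes
$$\sum_i\varepsilon_+(b_1\cdots b_{i-1})\,y(b_i)\,\varepsilon_+(b_{i+1}\cdots b_m).$$
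So these buildings contribute $y(\partial_+a)=dy(a)$.

3. *A disc on $L$ of index $n-1$ marked on $\Gamma$, with a lower disc of index $1$ attached at one negative puncture.* These buildings contribute $\varepsilon_-\partial_-\nu(a)=0$.

A compact one-manifold has an even number of boundary points, and the weight is constant on each component. Therefore
$$x_p=\varepsilon_+\mu+dy.\qquad\square$$

## 4. Proof of the width bound

We use two auxiliary facts, proved independently in §5. A fundamental cobordism is connected (Lemma 4), and $c(\Lambda_+,\varepsilon_-\Phi_J)$ is the same for all regular $J$ (Lemma 5).

**Corollary 3.** *Let $L$ be connected, let $\varepsilon_+$ be induced from $\varepsilon_-$, and suppose $c=c(\Lambda_+,\varepsilon_+)$ is finite. For every admissible $J$ and every $p\in L$, there is a disc on $L$ whose boundary passes through $p$ and whose positive chord has height at most $c$.*

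*Proof.* Choose regular $J_k\to J$ and points $p_k\to p$ generic for $J_k$. By Proposition 2, (3) and Lemma 5, there is a $J_k$-holomorphic disc marked at $p_k$ whose positive chord has height at most $c$.

A subsequence converges to a building whose marked point lies at $p$, on a disc of the middle level. Applying (2) in the upper levels shows that the positive chord of this disc also has height at most $c$. $\square$

*Proof of Theorem 1.* The second inequality holds by definition. For the first, let $\varepsilon_+$ be any induced augmentation, let $c=c(\Lambda_+,\varepsilon_+)$, and let $\psi$ be as in (1). We must show that $\pi r^2\le2c$, and we may assume that $c$ is finite.

The image of $\psi$ is a compact subset of $\{s<0\}$. So there is an admissible $J$ that equals $\psi_*i$ on this image and equals $J_{\rm cyl}$ on $\{s\ge0\}$. Lemma 4 and Corollary 3 give a disc $u$ on $L$ with a boundary point $\zeta$ mapped to $\psi(0)$, and with positive chord $a$ satisfying $h(a)\le c$.

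*Upper bound for the area.* Let $\beta=\min(e^s,1)\,\alpha$, a Lipschitz one-form. Since $\alpha$ vanishes on $L\cap\{s\ge0\}$, we have $\beta|_L=df$.

Apply Stokes' theorem to $u^*\beta$. The positive puncture contributes $h(a)$. The negative punctures contribute nothing, because $e^s\to0$ there. The contributions of the boundary arcs sum to zero, because $f$ is constant on each end. Hence $\int d(u^*\beta)=h(a)$.

The integrand equals $u^*\omega$ where $s<0$. Almost everywhere else it equals $u^*d\alpha$, which is nonnegative there because $J=J_{\rm cyl}$. Therefore
$$\int_{u^{-1}\{s<0\}}u^*\omega\le h(a)\le c.\tag{4}$$

*Lower bound for the area.* Let $B\subset\mathbb C^{n+1}$ be the open ball of radius $r$, and let $S$ be the component of $u^{-1}(\psi(B))$ containing $\zeta$. The map $v=\psi^{-1}\circ u:S\to B$ is proper, nonconstant and holomorphic. It sends $\zeta$ to $0$, and by (1) it sends the boundary of the surface $S$ into $\mathbb R^{n+1}$.

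By Schwarz reflection, $v$ extends to a proper holomorphic map from the double of $S$ to $B$, with twice the area. Lelong's inequality [C, §15] says that a nonconstant proper holomorphic curve in $B$ through the origin has area at least $\pi r^2$. Together with (4), this gives
$$\pi r^2\le2\int_Su^*\omega\le2c.\qquad\square$$

## 5. The two auxiliary facts

**Lemma 4.** *A fundamental cobordism is connected.*

*Proof.* Since $\Lambda_+$ is connected, a disconnected $L$ has a component $C$ with empty positive end.

Suppose $C$ is closed. Let $\phi^s$ be the Liouville flow of $P$. The map $(s,m,z)\mapsto(\phi^s(m),e^s,z)$ embeds $X$ in $P\times\mathbb R^2_{\tau,z}$ and pulls $\tau\,dz-\theta$ back to $e^s\alpha$. This contradicts Gromov's theorem that $P\times\mathbb R^2$ contains no closed exact Lagrangian [G, §2.3].

Otherwise $C$ is an exact cap of a union $\Lambda'$ of components of $\Lambda_-$, and we argue as in [ST]. Choose an augmentation of each component, and extend by zero on chords joining different components. This gives an augmentation of $\Lambda'$, because a disc whose boundary meets several components has a negative puncture at such a chord.

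However, if a Legendrian in $P\times\mathbb R$ has an exact cap, then its Chekanov–Eliashberg algebra is acyclic [DR1, Corollary 1.9 of the published version]. Then $1$ is a boundary, so there is no augmentation. $\square$

**Lemma 5.** *Let $J_0,J_1$ be regular and put $\varepsilon_i=\varepsilon_-\Phi_{J_i}$. Then $c(\Lambda_+,\varepsilon_0)=c(\Lambda_+,\varepsilon_1)$.*

*Proof.* Write $\partial=\partial_+$. The maps $\Phi_{J_0}$ and $\Phi_{J_1}$ are homotopic as maps of differential algebras ([EHK, §3], based on [E, Appendix B]). Composing the homotopy with $\varepsilon_-$ gives a linear map $K:\mathcal A_+\to\mathbb F_2$ with
$$\varepsilon_0+\varepsilon_1=K\partial,\qquad K(\xi\eta)=K(\xi)\varepsilon_1(\eta)+\varepsilon_0(\xi)K(\eta).$$
We express the capacity as a lifting problem and then apply the usual homotopy lifting argument for free algebras.

Extend $\mu$ to a derivation of $\mathcal A_+$. The cylindrical discs of index $n+1$ marked at $q$ form a one-manifold. Each end consists of a marked disc of index $n$ and an unmarked disc of index 1, in either order. Hence $\partial\mu+\mu\partial=0$.

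Fix $\ell>0$. Let $R=\mathbb F_2[t]/(t^2)$, and let $\mathcal B$ be the free $R$-algebra on the chords of height less than $\ell$. The derivation $D=\partial+t\mu$ of $\mathcal B$ satisfies $D^2=0$. By (2), $Da$ involves only chords shorter than $a$.

The $R$-algebra maps $E:\mathcal B\to R$ that reduce to an augmentation $\varepsilon$ modulo $t$ are the maps $\varepsilon+ty$, where $y$ is a cochain. They satisfy
$$E(Da)=t\,(\varepsilon\mu+dy)(a).$$
So $\lambda_\varepsilon$ has a representative vanishing below height $\ell$ exactly when $\varepsilon$ has such a lift $E$ with $ED=0$.

Suppose $E_0$ is such a lift of $\varepsilon_0$. By induction on height, define an $R$-algebra map $E_1$ and an $R$-linear map $H$, both from $\mathcal B$ to $R$, by
$$H(a)=K(a),\qquad H(\xi\eta)=H(\xi)E_1(\eta)+E_0(\xi)H(\eta),\qquad E_1(a)=E_0(a)+H(Da).$$
Modulo $t$, these maps reduce to $\varepsilon_1$ and $K$.

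Assume inductively that $E_1D=0$ on the subalgebra generated by the chords shorter than $a$. On that subalgebra, $E_0+E_1$ and $HD$ obey the same product rule as $H$ and agree on generators, so they are equal. Applying both to $Da$ gives
$$E_1(Da)=E_0(Da)+H(D^2a)=0.$$

Thus $\varepsilon_1$ lifts whenever $\varepsilon_0$ does. This holds for every $\ell$, so $c(\Lambda_+,\varepsilon_1)\ge c(\Lambda_+,\varepsilon_0)$. Exchanging $J_0$ and $J_1$ gives equality. $\square$
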